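# Complete isochrony in the N-body Calogero–Gómez-Ullate–Santini–Sommacal model: equal couplings and one exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calogero, Gómez-Ullate, Santini and Sommacal introduced a three-body problem in the complex plane whose motions can be read off a Riemann surface. When two of its particles are equal, its generic motions are all periodic whenever a certain ratio of coupling constants is rational. We determine when this happens for any number N ≥ 4 of bodies and arbitrary nonzero complex couplings. The couplings must all be equal, with a single exception: four bodies, three of them equal, with couplings in the ratio 5 : 2. We integrate this exceptional model algebraically. We also show that for generic couplings, rational ones included, aperiodic motions fill an open set of phase space.

## 1. Introduction

The aim of this paper is to locate the boundary of complete periodicity in the N-body version of the model of [1]. For three bodies, two of them equal, that boundary is described in [1] by one parameter μ. A nonzero rational μ gives finitely many sheets and bounded periods, while an irrational μ gives infinitely many sheets. The three-body problem was solved by quadratures in [2], and its period formulas for 0 < μ < 1 were proved in [3]. Those arguments rest on the explicit solution, which is not available for more bodies. For N ≥ 4 the model with equal couplings is classical [4], and we know of no earlier treatment that decides the question for unequal ones.

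The link between integrability and branching in complex time goes back to Kowalevskaya and Painlevé. Its development by Kruskal, Bountis and others is reviewed in [2, 3]. We use several tools from this tradition: Painlevé's passage to limiting equations, the rationality test for the exponents of similarity solutions [5], and the Poincaré–Lyapunov computation of obstructions to a centre. The first new ingredient is an obstruction produced by two nearly simultaneous binary collisions, which requires four bodies. It leaves a one-parameter family of models, which we settle by finding the rational points of an elliptic curve.

## 2. Results

The equations of motion are

$$\dot z_n=-i\omega z_n+\sum_{m\ne n}\frac{g_{nm}}{z_n-z_m},\qquad n=1,\dots,N. \tag{1}$$

*Notation*: t is real, the $z_n$ and the couplings $g_{nm}=g_{mn}$ are complex, ω > 0 and T = π/ω. A collision is a coincidence of two interacting particles. The model is *semisymmetrical* if, after relabelling, the first N−1 particles are coupled to each other by f and to the last particle by g. For N = 3 this is the case treated in [1], with μ = (f+2g)/(f+8g).

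As in [1], the substitution

$$z_n(t)=e^{-i\omega t}\zeta_n(\tau),\qquad \tau=\frac{e^{2i\omega t}-1}{2i\omega} \tag{2}$$

leads to the auxiliary model

$$\zeta_n'=\sum_{m\ne n}\frac{g_{nm}}{\zeta_n-\zeta_m}. \tag{3}$$

In each time interval T, the variable τ makes one counterclockwise turn on a circle Γ. We call (1) *completely isochronous* if almost all initial data give collision-free periodic motions with a common period.

**Proposition 1.** Let N ≥ 4 and let all $g_{nm}$ be nonzero. The following are equivalent.

(i) The model (1) is completely isochronous.

(ii) The Riemann surfaces of the solutions of (3) have a bounded number of sheets.

(iii) Either all couplings are equal, or N = 4 and, up to relabelling and a common factor,

$$g_{12}=g_{13}=g_{23}=5,\qquad g_{14}=g_{24}=g_{34}=2. \qquad\square$$

**Remark 1.** For three bodies the completely isochronous ratios f : g are dense on the real line [1]. For four bodies only two ratios with fg ≠ 0 remain, and for five or more only one. □

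The exceptional model is solved by relating it to the model with f = 0. In the semisymmetrical case let y be the position of particle N relative to the centre of mass, and put

$$Q(x)=\prod_{n<N}(x+\zeta_N-\zeta_n)=\sum_k q_kx^k,\qquad q_{N-1}=1,\quad q_{N-2}=Ny. \tag{4}$$

**Proposition 2.** (a) If f = 0 and g ≠ 0, the integrals $\int xQ(x)\,dx$ between any two roots of Q are constants of motion of (3).

(b) If N = 4, f = 5 and g = 2, the same holds with Q replaced by

$$\hat Q(x)=x^3-12y\,x^2-6q_1x+120yq_1-42q_0. \tag{5}$$

In both cases the model is completely isochronous and the solutions of (3) are algebraic. They have at most $2(N+1)^{N-2}$ sheets in case (a), and at most 300 in case (b). □

**Remark 2.** Together with Proposition 1 this classifies the whole semisymmetrical family for N ≥ 4. It is completely isochronous exactly when f = g, or fg = 0, or N = 4 and 2f = 5g. (For g = 0 the last particle is free and the others are equally coupled.)

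The mechanism in (a), the conservation of critical values along a Loewner flow, is familiar from deterministic SLE; see [6]. To our knowledge (b) is new. □

**Proposition 3.** Let N ≥ 4 and suppose that, for some labelling,

$$g_{12}\,g_{34}\,(g_{12}-g_{34})\,(g_{13}+g_{24}-g_{14}-g_{23})\ne0. \tag{6}$$

Then there is a nonempty open set of initial data whose motions, for t ≥ 0, stay away from collisions and are neither periodic nor quasiperiodic. Each of them approaches a motion of period 2T, at a distance of exact order 1/t. □

**Remark 3.** In the terminology of [7] these motions are asymptotically isochronous. Their aperiodicity requires neither irrational couplings nor ever closer near misses. □

**Example.** Take $g_{12}=g_{13}=1+1/k$, with k a positive integer, and set all other couplings equal to 1. Every three-body subsystem is semisymmetrical with rational μ, hence completely isochronous. Yet (6) holds, so aperiodic motions fill an open set arbitrarily close to the integrable model. □

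## 3. Proofs

### 3.1. From periods to circles

For a positive integer J consider the following property.

**(P_J)** Every solution of (3) that can be continued without collisions through 2J counterclockwise turns on some circle returns to its initial value.

Suppose (i) holds. The centre of mass of (1) is proportional to $e^{-i\omega t}$, so the common period is 2JT for some J. By continuity, every motion that exists on [0, 2JT] then closes. The symmetries $\zeta(\tau)\mapsto\lambda^{-1}\zeta(\tau_0+\lambda^2\tau)$ carry any circle with a marked point to Γ with the marked point 0. Hence (P_J) holds.

If (ii) holds with at most d sheets, a solution returns after at most d turns, so (P_J) holds with J = d!.

Property (P_J) is unchanged when all couplings are multiplied by a nonzero constant. It also passes to limits of systems, because solutions along a compact collision-free path depend continuously on parameters. In particular, **every subsystem inherits (P_J)**: start the remaining particles at the points $\zeta_m=m\Lambda$ and let Λ → ∞.

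The centre of mass of (3) is constant. In §§3.2–3.6 we place it at the origin.

### 3.2. Two nearly simultaneous collisions

In a four-body system, call particles 1 and 2 *twins* if $g_{13}=g_{23}$ and $g_{14}=g_{24}$, and likewise for the other pairs.

**Lemma 1.** Let N = 4, and let $a=g_{12}$ and $b=g_{34}$ be nonzero. If (P_J) holds, then 1 and 2 are twins, or 3 and 4 are twins.

*Proof.* Write $\zeta_{1,2}=L/2\pm X$, $\zeta_{3,4}=-L/2\mp Y$ and ε = 1/L. Put

$$A=g_{13}+g_{14}+g_{23}+g_{24},\qquad B=g_{13}+g_{14}-g_{23}-g_{24},$$

$$C=g_{13}-g_{14}+g_{23}-g_{24},\qquad D=g_{13}-g_{14}-g_{23}+g_{24}.$$

We must show that D = 0 and BC = 0. Expanding (3) gives

$$2X'=\frac aX+B\varepsilon-(AX+DY)\varepsilon^2+\big[B(X^2+Y^2)+2CXY\big]\varepsilon^3-\big[A(X^3+3XY^2)+D(3X^2Y+Y^3)\big]\varepsilon^4+O(\varepsilon^5),$$

$$\varepsilon'=-A\varepsilon^3+(BX+CY)\varepsilon^4+O(\varepsilon^5).$$

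The equation for Y follows by exchanging (X, a, B) with (Y, b, C).

At ε = 0 we have $X^2=a(\tau-t_1)$ and $Y^2=b(\tau-t_2)$. Choose a circle enclosing $t_1$ and $t_2$, with $d=(t_1-t_2)/2\ne0$. Monomials that are even in both X and Y are polynomials in τ, so they integrate to zero. Expansion at τ = ∞ gives, for one turn,

$$\oint XY\,d\tau=-\pi i\sqrt{ab}\,d^2,\qquad \oint\frac{XY^3}{b}\,d\tau=-\oint\frac{X^3Y}{a}\,d\tau=d\oint XY\,d\tau. \tag{7}$$

Now keep the initial X, Y and let the initial value $\varepsilon_0$ be small and nonzero. The solution exists for 2J turns and differs from the unperturbed one by $O(\varepsilon_0)$, with $\varepsilon=\varepsilon_0+O(\varepsilon_0^3)$. By (P_J) it closes. Therefore the derivative of any polynomial F(X, Y, ε) integrates to zero over the 2J turns.

Let α = −2B/(3a) and $F=X^2+\alpha\varepsilon X^3$. Then

$$F'=a-\varepsilon^2\big[(A+B^2/a)X^2+DXY\big]+O(\varepsilon^3).$$

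Integrating and using (7), we get D = 0.

With D = 0, take instead

$$F=X^2+\alpha\varepsilon X^3+\frac{A+B^2/a}{2a}\,\varepsilon^2X^4+\varepsilon^3\Big(\alpha X^3Y^2-\frac{4C}{3b}X^2Y^3+\gamma_1X^5+\gamma_2Y^5\Big).$$

The first three terms give $F'=a+\varepsilon^3(BXY^2+2CX^2Y+\mathrm{const}\cdot X^3)+O(\varepsilon^4)$. In the last bracket, the first two monomials cancel $BXY^2+2CX^2Y$. We choose $\gamma_1,\gamma_2$ to cancel the remaining multiples of $X^3$ and $Y^3$. Thus $F'=a+\varepsilon^4H+O(\varepsilon^5)$, where H is a homogeneous quartic in X, Y.

The monomials of H that are odd in both variables have two sources. The term $\alpha\varepsilon X^3$ contributes $4\alpha CX^3Y$. The last bracket contributes $\alpha CX^3Y-\frac{4BC}{3b}XY^3$. Their sum is

$$-\frac{2BC}{3}\Big(\frac{5X^3Y}{a}+\frac{2XY^3}{b}\Big).$$

By (7), $\oint H\,d\tau=2BC\,d\oint XY\,d\tau$. Hence BC = 0. □

Apply the lemma to the splittings 12|34 and 13|24. It yields two pairs of twins that share one particle, and the two corresponding transpositions generate all permutations of three particles. Consequently **a four-body system with nonzero couplings and property (P_J) is semisymmetrical**.

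### 3.3. The semisymmetrical equations

Put $v=y'=gq_1/q_0$. The polynomial (4) satisfies

$$Q_\tau=-\frac f2Q_{xx}-\frac{gQ_x-vQ}{x}+vQ_x. \tag{8}$$

Indeed, both sides are polynomials of degree at most N−2, and by (3) they agree at the N−1 roots of Q. Conversely, a solution of (8) with simple nonzero roots yields a solution of (3). In terms of coefficients,

$$q_k'=(k+2)\Big[v\,q_{k+1}-\Big(\frac{k+1}{2}f+g\Big)q_{k+2}\Big]. \tag{9}$$

For N = 4 this reads

$$y'=v=\frac{gq_1}{q_0},\qquad q_1'=12yv-3(f+g),\qquad q_0'=2q_1v-4(f+2g)y. \tag{10}$$

### 3.4. Proof of Proposition 2, and sufficiency in Proposition 1

We use the following criterion. Let $\Pi:\mathbb C^N\to\mathbb C^N$ have homogeneous polynomial components whose only common zero is the origin. Then Π is proper, and by Bézout's theorem each fibre has at most d points, where d is the product of the degrees. Suppose that $\Pi(\zeta(\tau))=\phi_\tau\Pi(\zeta(0))$, where $\phi_\tau$ is a group of affine maps depending polynomially on τ. Then the solutions are algebraic, with at most d sheets, and a collision-free solution returns after at most d turns on Γ.

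By properness, a solution can cease to exist only at a collision. If $\mathcal H$ is the union of the collision hyperplanes, this requires $\Pi(\zeta(0))\in\bigcup_{\tau\in\Gamma}\phi_{-\tau}\Pi(\mathcal H)$. That set has real dimension at most 2N−1, so its preimage under Π is null. Hence (i) and (ii) both hold.

*Equal couplings* (the classical case [4]). The polynomial $P=\prod_n(x-\zeta_n)$ satisfies $P_\tau=-\frac g2P_{xx}$. Take its coefficients as Π.

*The case f = 0.* Equation (8) becomes

$$\partial_\tau(xQ)=\partial_x\big[(vx-g)Q\big].$$

Since Q vanishes at both endpoints, the integrals in (a) are constant.

Let Π consist of $\sum\zeta_n$, of $\sum\zeta_n^2$, and of the N−2 integrals from one root to each of the others. The second component has the constant derivative $2\sum_{n<m}g_{nm}$. The degrees are 1, 2, N+1, …, N+1.

Suppose Π = 0. Then some primitive R of xQ vanishes at all roots of Q. If Q has j distinct roots, R has at least N−1+j zeros counted with multiplicity, so j ≤ 2. Hence R is proportional to $(x-\alpha)^k(x-\beta)^l$, with k, l ≥ 1 and k + l = N+1.

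The critical points of R are the numbers $\zeta_n-y$. The conditions $\sum\zeta_n=\sum\zeta_n^2=0$ therefore give

$$k(\alpha+y)+l(\beta+y)=0=k(\alpha+y)^2+l(\beta+y)^2.$$

Thus α = β = −y, and ζ = 0. The criterion applies.

*The case N = 4, (f, g) = (5, 2).* Multiply (10) by $q_0$. In the coordinates $(y,q_1,q_0)$, the cases (5, 2) and (0, 1) give the vector fields

$$(2q_1,\;24yq_1-21q_0,\;4q_1^2-36yq_0)\qquad\text{and}\qquad(q_1,\;12yq_1-3q_0,\;2q_1^2-8yq_0).$$

Differentiation shows that the polynomial automorphism

$$\hat y=-3y,\qquad \hat q_1=-6q_1,\qquad \hat q_0=120yq_1-42q_0$$

carries the first field to the second. So they have the same first integrals after this substitution, and the integrals in (b) are constant.

Consider the three values of $\int_0^x x\hat Q\,dx$ at the roots of $\hat Q$, and subtract their mean. Let $I_2$ and $I_3$ be the second and third elementary symmetric functions of the resulting numbers. They are homogeneous polynomials in ζ, of degrees 10 and 15. Take

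$$\Pi=\Big(\sum\zeta_n,\;q_1-6y^2,\;I_2,\;I_3\Big),\qquad (q_1-6y^2)'=-21.$$

If $I_2=I_3=0$, the count of zeros made above leaves two possibilities: $\hat Q=(x-s)^3$ or $\hat Q=(x-3s)^2(x+2s)$. The quantity $\hat q_1+4\hat y^2=-6(q_1-6y^2)$ then equals $21s^2/4$ or $s^2$, respectively. So Π = 0 forces s = 0, and hence ζ = 0. The criterion applies with d = 1·2·10·15 = 300. □

### 3.5. Necessity in Proposition 1

Consider a semisymmetrical system with fg ≠ 0 and property (P_J). Normalize f = 1 and g = κ.

We use similarity solutions of (9), with $y\propto\tau^{1/2}$, $q_k\propto\tau^{(N-1-k)/2}$ and $q_0\ne0$. These are collision-free for τ ≠ 0. Indeed, at a root of multiplicity r ≥ 2, the left side of (8) would vanish to order at least r−1, and the right side to order exactly r−2.

By (P_J), the map obtained from 2J turns around τ = 0 is the identity near such a solution. So is its derivative. Therefore, *if the linearized equations have a solution with $\delta y=(2\tau)^{-\lambda/2}$, then λ is rational.*

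**Three bodies: κ is rational.** For κ ≠ −1/2 take y = 0 and $q_0=-(1+2\kappa)\tau$. Then $\delta y'=3\kappa\,\delta y/q_0$, so λ = 6κ/(1+2κ). Hence κ is rational. (This exponent was found in [2].)

**Four bodies: κ = 1 or κ = 2/5.** By the three-body subsystem, κ is rational. Assume κ ≠ 1. The value κ = −1 is excluded in §3.6, so assume also κ ≠ −1.

Put $y=y_0(2\tau)^{1/2}$ and $E=12y_0^2-7-11\kappa$. Equations (10) give

$$q_1=6y^2-3(1+\kappa)\tau,\qquad q_0=\tfrac13y_0E\,(2\tau)^{3/2},$$

$$E^2-7(\kappa-1)E-72\kappa(1+2\kappa)=0. \tag{11}$$

A root of (11) can have $y_0=0$ only if κ(1+κ) = 0. So every nonzero root gives a similarity solution with $q_0\neq0$.

Restrict attention to the solutions of (10) with $q_1=6y^2-3(1+\kappa)\tau$. For these, $r=q_0-4y^3+6(1+\kappa)\tau y$ satisfies $r'=2(1-\kappa)y$. With ρ = 6(κ−1)/E, the linearized equations are

$$2\tau\,\delta y'=(2\rho-3)\,\delta y-\frac{3}{E}\,\frac{\delta r}{2\tau},\qquad \delta r'=2(1-\kappa)\,\delta y.$$

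The two exponents therefore satisfy (λ−2)(λ+2ρ−3) = ρ, that is,

$$\lambda=\tfrac52-\rho\pm\tfrac12\sqrt{1+4\rho^2}.$$

Thus ρ is rational and $1+4\rho^2$ is a rational square. Equivalently, s = 12/ρ − 7 is rational and $(s+7)^2+576$ is a square.

For κ = −1/2, the nonzero root of (11) gives s = 7. Since 772 is not a square, this value is excluded.

Otherwise both roots of (11) are nonzero. They give opposite values ±s, with

$$s^2=25+24\sigma,\qquad \sigma=\Big(\frac{5\kappa+1}{\kappa-1}\Big)^2.$$

Moreover,

$$\big[(s+7)^2+576\big]\big[(s-7)^2+576\big]=576\,(\sigma^2+46\sigma+725).$$

So σ, 25+24σ and σ²+46σ+725 are all rational squares. Since 725 is not a square, σ > 0. The number U = 696 + 725/σ satisfies

$$U(U^2-1346U+453125)=\frac{29^2\cdot25^2}{\sigma^4}\;\sigma(25+24\sigma)(\sigma^2+46\sigma+725),$$

and the right side is a square. By the Appendix, U is 0, 625 or 725. As U > 696, we get σ = 25, that is, κ = 2/5.

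**Five bodies: κ ≠ 2/5.** Equations (9) have the similarity solution

$$y=q_1=0,\qquad q_2=-2(3+2\kappa)\tau,\qquad q_0=(1+2\kappa)(3+2\kappa)\tau^2.$$

The variations with $\delta q_2=\delta q_0=0$ satisfy

$$\delta y'=\kappa\,\delta q_1/q_0,\qquad \delta q_1'=3q_2\,\delta y'-15(1+\kappa)\,\delta y.$$

For κ = 2/5 the exponents solve $57\lambda^2-266\lambda+280=0$. The discriminant is 4·1729, which is not a square. So (P_J) fails.

**Conclusion.** Let the N-body system have nonzero couplings, not all equal, and property (P_J). Some four-body subsystem has unequal couplings. By §3.2 and the four-body result above, it is the exceptional system. Normalize and label it as in (iii).

Suppose there is a fifth particle. The subsystem {1, 2, 4, 5} has unequal couplings, so it too is exceptional. Its triangle {1, 2, 4} has $g_{12}=5$ and $g_{14}=g_{24}=2$, which identifies 4 as the different particle. Hence $g_{15}=g_{25}=5$ and $g_{45}=2$. In the same way $g_{35}=5$.

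These five particles form the system just excluded. Therefore N = 4. □

### 3.6. The four-body model with κ = −1

For this value the exponent test is inconclusive, so we examine a Riemann surface directly. In (10), replace $(q_0,\tau)$ by $(\Lambda q_0,\Lambda\tau)$ and let Λ → ∞. For large Λ the roots of Q are simple, so (P_J) would pass to the limiting system

$$y'=-q_1/q_0,\qquad q_1'=12yy',\qquad q_0'=4y.$$

Let ℘(u) be the Weierstrass function with $\wp_u^2=4\wp^3-1$. The limiting system has the solution

$$y=\wp_u,\qquad q_1=24\wp^3,\qquad q_0=-4/\wp,\qquad \tau(u)=\int_0^u\frac{du}{\wp^2}.$$

The period lattice divides the u-plane into equilateral triangles, and the zeros of ℘ are their centres. Since $\wp_{uu}=6\wp^2$ vanishes there, the integrand has no residues. Thus τ(u) is meromorphic, with one simple pole in each triangle.

By reflection symmetry, $du/\wp^2$ has constant argument along each edge. A rotation of u by π/3 multiplies this differential by $e^{-i\pi/3}$. Hence, for some constant c ≠ 0,

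$$\tau(u+\ell)=\tau(u)+c\bar\ell\qquad\text{for every period }\ell.$$

Moreover, τ maps the boundary of each lattice triangle homeomorphically, with reversed orientation, onto the boundary of a triangle Δ of the image lattice. By the argument principle, it maps the interior conformally onto the *exterior* of Δ.

The Riemann surface of u(τ) therefore has one sheet for each triangle Δ, namely the exterior of Δ. A path on sheet Δ that enters the triangle Δ from a neighbour Δ′ continues on sheet Δ′.

Choose a large circle that avoids the vertices and crosses consecutive triangles $\Delta_0,\dots,\Delta_{2J+1}$, meeting each of them in a single arc. Start in $\Delta_0$, on sheet $\Delta_{2J+1}$. Each turn lowers the index of the sheet by one, so u has not returned after 2J turns.

If $(y,q_0)$ had returned, u would have changed by a period ℓ. Since τ has returned, $c\bar\ell=0$, so ℓ = 0. This contradiction shows that (P_J) fails for every J. □

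### 3.7. Proof of Proposition 3

Keep the notation a, b, D, and put $X=(\zeta_1-\zeta_2)/2$ and $Y=(\zeta_4-\zeta_3)/2$. Write the vector formed by the centres of the two pairs and by $\zeta_5,\dots,\zeta_N$ as $w/\delta+\xi$. Here w is fixed, has distinct entries and satisfies $w_1-w_2=1$, and δ is small. Then

$$X'=\frac{a}{2X}+\varphi,\qquad Y'=\frac{b}{2Y}+\psi,\qquad \xi'=\chi,$$

where φ, ψ, χ are holomorphic in (δ, X, Y, ξ) on the bounded region used below.

Each of them has the form δ·(constant) + δ²·(linear form) + O(δ³). The coefficient of δ²Y in φ is −D/2, and so is the coefficient of δ²X in ψ.

Take initial data for which $t_1=-X(0)^2/a$ and $t_2=-Y(0)^2/b$ are near the centre of Γ and ξ is near 0. Use as coordinates $d=(t_1-t_2)/2$ and $\varpi=((t_1+t_2)/2,\xi)$. Let M be the time-2T map of (1), which corresponds to two turns on Γ.

*Step 1: the leading term of M.* Repeat the first computation of Lemma 1, subtracting a multiple of $\delta X^3$ from $X^2$ to remove the term of order δ. At order δ², only the monomial XY has a nonzero integral over two turns. By (7), both $X^2$ and $Y^2$ change by $2\pi i\sqrt{ab}\,D\delta^2d^2+O(\delta^3)$, while ξ changes by $O(\delta^3)$. Hence ϖ changes by $O(\delta^2)$, and d changes by

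$$\beta\delta^2d^2+O(\delta^3),\qquad \beta=\pi i\sqrt{ab}\,D\Big(\frac1b-\frac1a\Big). \tag{12}$$

By (6), β ≠ 0. These estimates are uniform on a fixed complex neighbourhood.

*Step 2: a hypersurface of fixed points.* We construct solutions in which both pairs collide at the same point $\tau=t_*$, near the centre of Γ. Put $\tau=t_*+\vartheta^2$, $X=\vartheta x_1$ and $Y=\vartheta x_2$. The equations become

$$x_1^2=a+\frac4{\vartheta^2}\int_0^\vartheta s^2x_1\varphi\,ds,\qquad x_2^2=b+\frac4{\vartheta^2}\int_0^\vartheta s^2x_2\psi\,ds,\qquad \xi=\xi_*+\int_0^\vartheta2s\chi\,ds.$$

For small δ they define a contraction on the bounded holomorphic functions on the disc $|\vartheta|^2<2/\omega$ that are close to $(\sqrt a,\sqrt b,\xi_*)$. The fixed point depends holomorphically on $(\delta,t_*,\xi_*)$. The initial data of these solutions therefore fill a hypersurface $d=h(\delta,\varpi)$, with h = O(δ).

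Two turns on Γ form a closed loop in the ϑ-disc, so M fixes this hypersurface pointwise.

The derivative of M there is also the identity. Indeed, in the variables $(X^2,Y^2,\xi)$, the coefficients of the linearized equations have at most simple poles at ϑ = 0. The factor dτ/dϑ = 2ϑ removes these poles, so the linearized solutions are single-valued in ϑ.

With c = d − h we conclude that

$$M(c,\varpi)=(c+c^2\Psi_0,\;\varpi+c^2\Psi_1),$$

where $\Psi_0,\Psi_1$ are holomorphic. By (12) and Cauchy's estimate for the second derivative in c, we have $\Psi_0=\beta\delta^2+O(\delta^3)$ on c = 0. Fix a small δ ≠ 0 for which this is nonzero.

*Step 3: iteration.* We argue as for a Leau–Fatou petal [8]. Fix a point $(0,\varpi_*)$ and put $Z=-1/(\Psi_0(0,\varpi_*)\,c)$. In a small neighbourhood of this point, the iterates satisfy

$$|Z_{k+1}-Z_k-1|\le\tfrac12,\qquad |\varpi_{k+1}-\varpi_k|\le \mathrm{const}\cdot|Z_k|^{-2}.$$

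Consider the open set on which Re Z is large and ϖ is close to $\varpi_*$. For its points, $\operatorname{Re}Z_k\ge\operatorname{Re}Z_0+k/2$, and the total change of ϖ is $O(1/\operatorname{Re}Z_0)$. So the iterates never leave the neighbourhood.

It follows that $|c_k|$ has exact order 1/k, and that $\varpi_k$ converges with error O(1/k). The limit is a fixed point of M, that is, a collision-free motion $z^\infty$ of period 2T. Hence $|z(t)-z^\infty(t)|$ has exact order 1/t.

An almost periodic function that tends to zero vanishes identically. Therefore z is neither periodic nor quasiperiodic. □

## 4. Outlook

The dense family of completely isochronous couplings found in [1] is peculiar to three bodies. With a fourth body, two branch points belonging to disjoint pairs can be encircled together, and for generic couplings the solution fails to close. One four-body model with unequal nonzero couplings escapes every obstruction, because it has the same orbits as the model with f = 0 after a polynomial change of variables.

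Two questions remain open here. First, outside the semisymmetrical family we have not classified the models in which some couplings vanish. Second, for couplings that satisfy neither (iii) nor (6), Proposition 1 excludes a common period but does not decide whether aperiodic motions have positive measure.

## Appendix. The elliptic curve

We show that the affine rational points of

$$\mathcal E:\quad V^2=U(U^2-1346U+453125)$$

are (0, 0), (625, ±1250) and (725, ±1450).

We use descent by 2-isogeny [9, Chapter III], in the following form. On a curve $V^2=U(U^2+aU+b)$, the classes of U modulo squares form a group, where (0, 0) is assigned the class of b. A squarefree integer d can belong to this group only if d divides b and

$$n^2=dm^4+am^2e^2+(b/d)e^4$$

has an integer solution with m, e coprime. Let G be this group, and let G′ be the corresponding group for the curve with coefficients $(-2a,\,a^2-4b)$. Then $2^{\rm rank}=|G|\,|G'|/4$.

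For $\mathcal E$ we have $b=5^6\cdot29$, and the equation is

$$dn^2=(dm^2-673e^2)^2+196e^4.$$

Thus d > 0. For d = 5, which is a nonresidue modulo 7, we would need $5m^2\equiv e^2\pmod 7$. This is impossible for coprime m, e. Since 29 ∈ G, we get G = {1, 29}.

The second curve has coefficients (2692, −784), and its equation is

$$dn^2=(dm^2+1346e^2)^2-29\cdot250^2e^4.$$

The values d = 2 and d = 7 are nonresidues modulo 5. They would require $2m^2+e^2\equiv0\pmod5$, which is impossible for coprime m, e. The value d = 14 is a nonresidue modulo 29. It would force 29 to divide both n and the bracket, hence e, hence m. Since −1 ∈ G′, we get G′ = {±1}.

The rank is therefore zero. The prime 3 is of good reduction, so the torsion group injects into $\mathcal E(\mathbb F_3)$ [9, Chapter IV]. The reduced curve $V^2=U^3+U^2+2U$ has six points. Hence the five listed points and the point at infinity are all the rational points. □
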